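\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Edge-transitive maps of given type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones determined which symmetric groups and finite simple groups are automorphism groups of maps in each of the $14$ edge-transitive classes. We show that in large degree the valencies of the vertices and faces can be prescribed as well. There is an absolute constant $C$ such that, for every class and every hyperbolic type compatible with it, a classical simple group of dimension $n$ over $\F_q$ is realised whenever $GL_{\lfloor n/C\rfloor}(q)$ has elements of the orders required for the rotations about vertices and faces. The same holds for $A_n$, and subject to a parity condition for $S_n$, with $S_{\lfloor n/C\rfloor}$ in place of the general linear group. Apart from the value of $C$, these conditions are necessary. The proof also shows that every cocompact non-euclidean crystallographic group has all alternating and classical simple groups of large degree as smooth quotients.
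\end{abstract}

\part{Preliminaries}

\section{Introduction}

Two questions run through the theory of regular and chiral maps: which groups occur as their automorphism groups, and which valencies can their vertices and faces have? Both questions make sense for all edge-transitive maps. These fall into $14$ classes, introduced by Graver and Watkins~\cite{GW}, among which class $1$ contains the regular maps and class $2^P{\rm ex}$ the chiral ones.

On the first question, \v Sir\'a\v n, Tucker and Watkins~\cite{STW} found infinitely many symmetric groups occurring in every class. Jones~\cite{Jon16, Jon21} then determined, class by class, all the symmetric groups and finite simple groups which occur. In particular, every symmetric, alternating or classical simple group of large degree occurs in every class. His theorems give no choice of the valencies. Our aim is to prescribe the class, the group and the valencies simultaneously.

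All our maps are compact, with no boundary and no free edges. The automorphism group of an edge-transitive map has at most two orbits on faces and at most two on vertices. If the corresponding valencies are $f_1, f_2$ and $v_1, v_2$, with a valency repeated when there is one orbit, then the map has {\em type\/} $\tau=\{f_1|f_2,\,v_1|v_2\}$. For each class $T$, Table~\ref{mult} has one entry for each orbit, and this entry always divides the corresponding valency. We call a quadruple $\tau$ of positive integers {\em admissible\/} for $T$ if it satisfies these conditions of equality and divisibility. Its {\em periods\/} are the valencies divided by the entries; they are the orders of the rotation groups about the faces and vertices. We call $\tau$ {\em hyperbolic\/} if
\[\frac1{f_1}+\frac1{f_2}+\frac1{v_1}+\frac1{v_2}<1.\]

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c||l|c|c|}
\hline
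Class $T$ & Faces & Vertices & Class $T$ & Faces & Vertices\\
\hline\hline
$1$, $2^P{\rm ex}$ & $1$ & $1$ & $2^*{\rm ex}$ & $2$ & $1$\\
$2$, $5$ & $2$ & $1,1$ & $3$ & $2,2$ & $2,2$\\
$2^*$, $5^*$ & $1,1$ & $2$ & $4$ & $4$ & $1,2$\\
$2^P$, $5^P$ & $2$ & $2$ & $4^*$ & $1,2$ & $4$\\
$2\,{\rm ex}$ & $1$ & $2$ & $4^P$ & $4$ & $4$\\
\hline
\end{tabular}
\caption{Orbits on faces and vertices, and forced divisors of their valencies.}
\label{mult}
\end{table}

By a {\em classical simple group of degree $n$ over $\F_q$} we mean a simple group $L_n(q)$, $U_n(q)$, $PSp_n(q)$ or $P\Omega^{\epsilon}_n(q)$, with $q$ odd in the last case if $n$ is odd. For $A_n$ and $S_n$ we put $q=1$, and we read $GL_m(1)$ as $S_m$. Define
\[d_q(r)=\min\{m\ge1\mid GL_m(q)\hbox{ has an element of order }r\},\]
and let $d_q(\tau)$ be the maximum of $d_q(r)$ over the periods $r$ of $\tau$. Note that $d_q(r)\le d_1(r)\le r$.

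\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $T$ be an edge-transitive class, and let $G\not\cong A_5$ be a non-abelian simple group which is alternating of degree $n$, or classical of degree $n$ over $\F_q$.
\begin{itemize}
\item[\rm(a)] If $\tau$ is hyperbolic and admissible for $T$, and $n\ge C\,d_q(\tau)$, then $G$ is the automorphism group of a map of type $\tau$ in class $T$. Indeed, there are at least $|G|^{1/C}$ non-isomorphic such maps.
\item[\rm(b)] Conversely, if there is such a map then $\tau$ is hyperbolic and admissible for $T$, and $n\ge\frac12 d_q(\tau)$.
\end{itemize}
\end{thm}

Thus the bound in (a) is best possible up to a constant factor, for every class, type and field. For example, a given admissible hyperbolic type is realised by all these groups, over all finite fields, once their degree is at least $C$ times the largest valency. If the periods divide $q^2-1$ then degree $2C$ suffices for the classical groups, however large the valencies are. For the symmetric groups the maps can be taken to be orientable:

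\begin{thm}\label{mainsym}
Let $\tau$ be hyperbolic and admissible for $T$. If $T=2^P{\rm ex}$ and both periods are odd, or if $T=5$ or $5^*$ and at most one period is even, then no map of type $\tau$ in class $T$ has automorphism group $S_n$ with $n\ge2$. In all other cases, $S_n$ is the automorphism group of an orientable map of type $\tau$ in class $T$ for every $n\ge C\,d_1(\tau)$.
\end{thm}

We deduce both results from Theorem~\ref{lattice}, which concerns discrete groups of isometries of the hyperbolic plane $\hyp$. It has two further consequences. Recall that an NEC group is such a group with compact quotient; it may contain reflections.

\begin{cor}\label{NEC}
Every NEC group maps, with torsion-free kernel, onto every alternating or classical simple group of sufficiently large degree.
\end{cor}

\begin{cor}\label{triangle}
There is an absolute constant $C$ such that, if $a^{-1}+b^{-1}+c^{-1}<1$, then every alternating or classical simple group of degree at least $C\max\{d_q(a),d_q(b),d_q(c)\}$ is generated by elements of orders $a, b$ and $c$ with product $1$.
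\end{cor}

The closest earlier results for a given type concern class $2^P{\rm ex}$. Conder, Huc\'\i kov\'a, Nedela and \v Sir\'a\v n~\cite{CHNS} constructed, for each hyperbolic type, a chiral map whose group is $A_n$ or $S_n$ for some $n$, and Reade~\cite{Rea} showed that the group can be taken to be alternating. Higman's conjecture, that each non-elementary finitely generated Fuchsian group maps onto almost all alternating groups, was proved by Everitt~\cite{Eve}. This followed work of Conder~\cite{Con80, Con81} on the triangle groups $(2,3,c)$ and their extensions by reflections. Liebeck and Shalev~\cite{LS04} gave a probabilistic proof, which allows glide reflections but not reflections. A bound for alternating groups which is linear in $c$, for fixed $a$ and $b$, was conjectured in~\cite{Lin} and proved there for $a=3$; Corollary~\ref{triangle} proves that conjecture.

For the triangle group $(2,3,7)$, classical quotients of large degree were constructed by Lucchini, Tamburini and Wilson~\cite{LTW, LT}. For more general triangle groups there are results over suitable large fields, due to Larsen, Lubotzky and Marion~\cite{LLM} and to Liebeck, Shalev and Tiep~\cite{LST}. Liebeck and Shalev~\cite{LS05} treated Fuchsian groups of genus at least $2$, and conjectured that a random homomorphism from any Fuchsian group to a classical simple group of large rank is almost surely onto. Corollary~\ref{NEC} shows that such epimorphisms exist, though it does not prove the probabilistic statement. It also answers the question of Bujalance, Cirre, Conder and Costa~\cite{BCCC} on non-orientable normal surface subgroups of NEC groups (see Section~\ref{maps}).

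We have not computed $C$, and we add nothing to the results of~\cite{Jon16} on groups of small degree or on the exceptional and sporadic groups. Part~\ref{basics} sets up the constructions we need, and Part~\ref{autgps} contains the proofs of the theorems.

\section{Outline of the method}\label{method}

We use the algebraic description of maps in~\cite{Jon16}. The group
\[\Gamma=\langle R_0,R_1,R_2\mid R_i^2=(R_0R_2)^2=1\rangle\]
is generated by reflections in the sides of a triangle in $\hyp$ with angles $\pi/2, 0, 0$. Our maps correspond to the conjugacy classes of torsion-free subgroups $M$ of finite index in $\Gamma$. The automorphism group is $N_\Gamma(M)/M$, and the map is orientable if and only if $M$ preserves orientation. It lies in class $T$ if and only if $N_\Gamma(M)$ is conjugate to the {\em parent group\/} $N(T)$, a certain subgroup of index $1$, $2$ or $4$.

It is no harder to replace $N(T)$ with any discrete group $\Delta$ of isometries of $\hyp$ whose quotient is non-compact and of finite area. Let $\xi_1,\ldots,\xi_k$ represent its cusps. The stabiliser $P_i$ of $\xi_i$ is infinite cyclic or dihedral. Let $z_i$ generate its orientation-preserving subgroup, which has index $\kappa_i=1$ or $2$. For positive integers $\rr=(r_1,\ldots,r_k)$, let $\Delta(\rr)$ be obtained from $\Delta$ by adding the relations $z_i^{r_i}=1$. This is the fundamental group of the compact orbifold formed by filling each cusp with a cone or corner point of order $r_i$. We call $\rr$ {\em hyperbolic\/} if the Euler characteristic
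\[\chi(\rr)=\chi(\Delta)+\sum_i\frac1{\kappa_ir_i}\]
of this orbifold is negative. Then $\Delta(\rr)$ is an NEC group, in which the finite subgroups of $\Delta$ and the groups $P_i/\langle z_i^{r_i}\rangle$ embed. A homomorphism from $\Delta$ has {\em type $\rr$} if it is injective on every finite subgroup and sends each $z_i$ to an element of order $r_i$. Put $d_q(\rr)=\max_id_q(r_i)$.

\begin{thm}\label{lattice}
There is a constant $C=C(\Delta)$ with the following property. Let $\rr$ be hyperbolic, and let $G$ be a symmetric, alternating or classical simple group of degree $n\ge C\,d_q(\rr)$. If $G=S_n$, suppose that an epimorphism $\varepsilon:\Delta(\rr)\to\{\pm1\}$ is given. Then there are at least $|G|^{1/C}$ epimorphisms $\theta:\Delta\to G$ of type $\rr$, with distinct kernels, such that
\begin{itemize}
\item no isometry outside $\Delta$ normalises both $\Delta$ and $\ker\theta$, and
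\item ${\rm sgn}\circ\theta=\varepsilon$ if $G=S_n$.
\end{itemize}
\end{thm}

We start with a permutation representation of $\Delta$ having many orbits of bounded size, and alter it twice by bending, that is, by cutting the corresponding covering surfaces along curves and rejoining them by means of permutations or matrices. The first bending, along arcs running out to the cusps, gives each $z_i$ the correct order. The second, along closed curves, preserves these orders, makes the representation onto, and removes unwanted symmetries. Bending is due to Thurston (see Johnson and Millson~\cite{JM}). For permutations it is a form of Higman's joining of coset diagrams~\cite{Con80, Eve, NPR}, and the idea of perturbing a permutation module to generate a linear group comes from~\cite{LTW}.

Besides standard facts about surfaces and classical groups, we use three results.
\begin{itemize}
\item[(A)] If $w\ne1$ lies in the free group $F_2$, then the proportion of pairs $x,y$ in a non-abelian finite simple group which generate it and satisfy $w(x,y)\ne1$ tends to $1$ as its order tends to infinity (Liebeck and Shalev~\cite{LS95} for generation; Dixon, Pyber, Seress and Shalev~\cite{DPSS} for $w$).
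\item[(B)] If $m\ge5$ then each element of $A_m$, and each non-scalar element of $SL_m(q)$, is a commutator in that group (Ore~\cite{Ore}, Thompson~\cite{Tho}).
\item[(C)] If the vertices of a finite graph of maximum degree at most $m$ are partitioned into sets of size at least $2m$, then some independent set contains a vertex from each of them (Haxell~\cite{Hax}).
\end{itemize}
Groups act on the left, and $[x,y]=xyx^{-1}y^{-1}$.

\part{Basic constructions}\label{basics}

\section{An auxiliary surface}\label{surface}

\subsection{Open and closed cusps}

From here to the end of Section~\ref{groups} we suppose that Theorem~\ref{lattice} is false for $\Delta$, and choose a counterexample $(\rr,G,\varepsilon)$ for each $C=1,2,\ldots$, putting $\varepsilon=1$ if $G\ne S_n$. Along this sequence $d:=d_q(\rr)=o(n)$. The words `fixed' and `bounded' refer to this sequence, and we freely discard finitely many of its terms. For a contradiction, it is enough to construct $|G|^{\eta}$ suitable epimorphisms along a subsequence, for some fixed $\eta>0$.

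Let $\hat\Delta$ be the group of isometries which normalise $\Delta$ and preserve the labelling of its cusps by the numbers $r_i$. An isometry normalising both $\Delta$ and the kernel of a homomorphism of type $\rr$ must lie in $\hat\Delta$. Since $\Delta$ has finite index in its normaliser, we can pass to a subsequence on which $\hat\Delta$ is fixed. We can also assume that each $r_i$ is fixed or tends to infinity, and that its largest prime factor is bounded or tends to infinity. We call $i$ {\em open\/} if this prime tends to infinity, and {\em closed\/} otherwise.

Take a large fixed integer $c\ge2$, exceeding the orders of the finite subgroups of $\Delta$. For closed $i$ put $w_i=\gcd(r_i,c!)$, which we may assume is fixed. For open $i$ let $w_i$ be the least prime greater than $c$. If $c$ is large enough then $w_i=r_i$ whenever $r_i$ is fixed, while the other $w_i$ are as large as we please. Hence we can choose $c$ so that $\mathbf w=(w_i)$ is hyperbolic. The labelling $\mathbf w$ is $\hat\Delta$-invariant.

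\begin{lemma}\label{K}
There is a torsion-free, orientation-preserving subgroup $K$ of finite index in $\Delta$, normal in $\hat\Delta$, such that
\begin{itemize}
\item[\rm(a)] $K\cap P_i=\langle z_i^{w_i}\rangle$ for all $i$;
\item[\rm(b)] $\hyp/K$ is a closed surface $\bar S$ of genus at least $2$, with at least three points removed over each cusp of $\Delta$;
\item[\rm(c)] no non-identity element of $\hat\Delta/K$ acts as $\pm1$ on $H_1(\bar S;\Z)$.
\end{itemize}
\end{lemma}

\pf The NEC group $\Delta(\mathbf w)$ has a characteristic orientable surface subgroup of finite index. Let $K_1$ be its inverse image in $\Delta$, and $\bar S_1$ the corresponding closed surface. Let $K\le K_1$ correspond to the unbranched cover $\bar S\to\bar S_1$ with group $H_1(\bar S_1;\Z/3)$. Then (a) and (b) hold. A finite group acting faithfully on a closed orientable surface of genus at least $2$ acts faithfully on its first homology mod~$3$. Applied to $\bar S_1$, this shows that $\hat\Delta/K$ has no central involution. Applied to $\bar S$, it then gives (c). \eop

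Let $S$ be $\bar S$ with only the points over open cusps removed. Put
\[A=H_1(S;\Z),\qquad K_0=\ker(K\to A),\qquad \Sigma=\hyp/K_0.\]
Thus $K_0$ is generated by $[K,K]$ and the conjugates of $z_i^{w_i}$ for closed $i$, and it is normal in $\hat\Delta$. The group $\hat\Delta/K_0$ acts properly on $\Sigma$. It contains the free abelian group $A=K/K_0$, which we write multiplicatively, and by Lemma~\ref{K}(c) no element outside $A$ acts on $A$ as $\pm1$.

\begin{lemma}\label{central}
If $i$ is open then $z_i^{w_i}$ has non-trivial image in $A$, and no non-identity element of finite order in $\Delta/K_0$ centralises this image.
\end{lemma}

\pf The image is the class of a loop around a puncture of $S$. As there are at least three punctures, these classes and their inverses are all distinct. An element centralising the image therefore fixes the puncture and preserves orientation, so it lies in $\langle z_i\rangle K/K_0$. We show that this group is torsion-free.

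The prime $w_i$ does not divide the order of the stabiliser in $\Delta/K$ of any point of $S$, so $\langle z_i\rangle K/K\cong\Z/w_i$ acts freely on $S$. The quotient surface has a free fundamental group $\Phi$, and $\langle z_i\rangle K/K_0=\Phi/[\pi_1S,\pi_1S]$. The epimorphism $\Phi\to\Z/w_i$ lifts to a homomorphism $\Phi\to\Z$, so every element outside $A$ has infinite order. \eop

\subsection{Handles}

By a {\em handle\/} we mean a compact torus with one hole. The surface $S$ contains a bouquet of three homologically independent circles, so $\Sigma$ contains the grid graph $\Z^3$. Thus $\Sigma$ is not planar, and it contains a handle $Y$. The set
\[E=\{x\in\hat\Delta/K_0\mid xY\cap Y\ne\emptyset\}\]
is finite. Choose $v_0\in A\setminus\{1\}$ so that $xv_0x^{-1}\ne v_0^{\pm1}$ for all $x\notin A$; this excludes only finitely many subgroups of lower rank. Put $v=v_0^m$ for a large fixed $m$, so that in particular $Y\cap vY=\emptyset$.

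Choose non-separating simple closed curves $c_1\subset Y$ and $c_2\subset vY$, each with a transverse orientation. For $x\in\hat\Delta/K_0$, recording in order the signed crossings of a loop with $xc_1$ and $xc_2$ defines an epimorphism
\[\psi_x:K_0=\pi_1\Sigma\to F_2.\]
Write $\psi$ for $\psi_1$. Then $\ker\psi_x=x(\ker\psi)x^{-1}$, and each $\mu\in K_0$ has $\psi_x(\mu)=1$ for all but finitely many $x$.

\begin{lemma}\label{mu}
There is an element $\mu_0\in K_0$ such that $\psi(\mu_0)\ne1$, but $\psi_x(\mu_0)=1$ for all $x\ne1$ in $\hat\Delta/K_0$.
\end{lemma}

\pf We first show that the group $X=\{x\mid\ker\psi_x=\ker\psi\}$ is trivial. Let $x\in X$. A loop in $xY$ crossing $xc_1$ once is not in $\ker\psi$, so it meets $Y\cup vY$. The same applies to a loop in $xvY$, so $x, xv\in E\cup vE$. In particular $X$ is finite. Since $xvx^{-1}=(xv)x^{-1}$ lies in the abelian group $A$, we have $xvx^{-1}v^{-j}\in EE^{-1}$ for some $j=0$ or $\pm1$. This element is an $m$th power in $A$, so it is trivial if $m$ was chosen large enough. Thus $xv_0x^{-1}=v_0^j$, giving $x\in A$. As $A$ is torsion-free, $X=1$.

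Among the elements with $\psi(\mu_0)\ne1$, choose one for which the number of $x$ with $\psi_x(\mu_0)\ne1$ is least. Suppose that some such $x$ is not $1$. Since $F_2$ is hopfian and $x\notin X$, the normal subgroup $\psi(\ker\psi_x)$ of $F_2$ is non-trivial, so it has trivial centraliser. Hence $\psi([\mu_0,\nu])\ne1$ for some $\nu\in\ker\psi_x$, and $[\mu_0,\nu]$ contradicts the choice of $\mu_0$. \eop

\begin{lemma}\label{tether}
For each $i$ there is a subsurface $Y_i\subset\Sigma$, consisting of a handle and a thin strip joining its boundary to the cusp $\xi_i$, such that $Y_i\cap z_iY_i=\emptyset$ if $i$ is open.
\end{lemma}

\pf Only the open case needs proof. Here $z_i\notin K$, so if $m$ is large then $v^{-1}z_iv=(v_0^{-1}z_iv_0z_i^{-1})^mz_i\notin E$, that is, $vY\cap z_ivY=\emptyset$. The infinite cyclic group $\langle z_i\rangle$ acts freely on $\Sigma$. In the quotient, take a simple arc from the cusp $\xi_i$ to the image of $vY$, meeting this image only at its endpoint. Its lifts to $\Sigma$ are mutually disjoint. Adjoin to $vY$ a lift ending on $vY$, and thicken it. \eop

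Place $\xi_i$ at $\infty$ in the upper half-plane. We may assume that the strip is eventually vertical, and lies in the interior of a fundamental strip for $P_i$. In $Y_i$ choose two disjoint simple arcs $a_{i1}, a_{i2}$ from the cusp to itself, forming a standard pair on the handle. Their complement in $Y_i$ is connected. We label them and orient them transversely so that a path across the strip, in the direction of $z_i$, crosses their four vertical ends in the pattern $a_{i1}a_{i2}a_{i1}^{-1}a_{i2}^{-1}$.

After a small perturbation, the curves $c_j$ and the arcs $a_{ij}$ are in {\em general position}: their translates under $\Delta/K_0$ are distinct, avoid the centres of rotations, and meet each other and the mirrors transversely, with no triple points. We fix a base point $o\in\hyp$ on no lift of any of their $\hat\Delta$-translates.

\section{Bending}

Let $\mathcal L$ be the set of all lifts to $\hyp$ of the $\Delta$-translates of the curves $c_j$, or of the arcs $a_{ij}$. It is a locally finite set of transversely oriented curves, which we call {\em lines}. Let $\rho_0$ be a homomorphism from $\Delta$ to a group $I$, and suppose that $g:\mathcal L\to I$ satisfies
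\begin{equation}\label{bend}
g(\lambda l)=\rho_0(\lambda)g(l)\rho_0(\lambda)^{-1},\qquad [g(l),g(l')]=1\ \hbox{ if $l$ crosses $l'$}.
\end{equation}
For points $y,y'$ on no line, let $c(y,y')$ be the product, from left to right, of the elements $g(l)^{\pm1}$ for the successive signed crossings of lines $l$ by a generic path from $y$ to $y'$.

\begin{lemma}\label{bending}
The element $c(y,y')$ is independent of the path. The formula $\rho_y(\lambda)=c(y,\lambda y)\rho_0(\lambda)$ defines a homomorphism $\Delta\to I$, and different points $y$ give conjugate homomorphisms. These are conjugate to $\rho_0$ on each finite subgroup of $\Delta$, and also on each $P_i$ when the lines come from $c_1$ and $c_2$.
\end{lemma}

\pf A generic homotopy of paths inserts or deletes adjacent inverse factors, or transposes adjacent factors belonging to crossing lines. This proves the first statement. It follows that
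\[c(y,y')c(y',y'')=c(y,y''),\qquad c(\lambda y,\lambda y')=\rho_0(\lambda)c(y,y')\rho_0(\lambda)^{-1}.\]
Hence $\rho_y$ is a homomorphism, and $\rho_y=c(y,y')\rho_{y'}c(y,y')^{-1}$. By general position, a finite subgroup fixes a point $y$ on no line, and then $\rho_y=\rho_0$ on it. For $P_i$, take $y$ in a horodisc at $\xi_i$ meeting no line. \eop

We say that $\rho=\rho_o$ is obtained by {\em bending\/} $\rho_0$.

\section{Spaces and their factors}

We treat all the groups $G$ together. If $q=1$, let $V$ be a set of size $n$. A {\em factor\/} of $V$ is a subset, its dimension is its size, and the terms `perpendicular' and `span' mean `disjoint' and `cover'. Put $I(V)={\rm Sym}\,V$ and $\Cl(V)={\rm Alt}\,V$.

If $q>1$, let $V=\K^n$ carry a non-degenerate form, which is alternating or quadratic with $\K=\F_q$, or hermitian with $\K=\F_{q^2}$ or $\F_q\times\F_q$. In the last case the involution of $\K$ transposes the coordinates, so $V$ is the sum of a vector space and its dual, with isometry group $GL_n(q)$. A {\em factor\/} is a non-degenerate submodule, and its dimension is its rank over $\K$. Let $I(V)$ be the isometry group and $\Cl(V)$ its derived group, which is $Sp_n(q)$, $\Omega_n^{\epsilon}(q)$, $SU_n(q)$ or $SL_n(q)$. We choose $V$ so that $G$ is $\Cl(V)$ modulo scalars.

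For a factor $W$ we regard $\Cl(W)$ as a subgroup of $\Cl(V)$, acting trivially on $W^\perp$. It is quasisimple if $\dim W\ge8$.

\begin{lemma}\label{overlap}
Let $W_1,\ldots,W_t$ be factors spanning $V$, each of dimension at least $8$. Suppose that each $W_j$ with $j>1$ shares a factor of dimension at least $8$ with an earlier one. Then the groups $\Cl(W_j)$ generate $\Cl(V)$.
\end{lemma}

\pf This is elementary for $q=1$, so let $q>1$. For a hyperbolic pair $e,f$, let $R_e$ be the group of isometries fixing $e$ and acting trivially on $e^\perp/\K e$. The groups $R_e$ and $R_f$ are the unipotent radicals of opposite parabolic subgroups, so they generate $\Cl(V)$. The map $g\mapsto gf-f$ is an epimorphism $R_e\to e^\perp/\K e$, independent of $f$, and its kernel lies in $\Cl(W_j)$ whenever $e,f\in W_j$.

Put $V_j=W_1+\cdots+W_j$ and $H_j=\langle\Cl(W_1),\ldots,\Cl(W_j)\rangle$. We claim that the image of $H_j\cap R_e$ contains $(e^\perp\cap V_j)/\K e$, for each $e$ belonging to a hyperbolic pair in one of $W_1,\ldots,W_j$. This is clear for $j=1$. For $j>1$, the group $H_j$ preserves $V_j$, and all these vectors $e$ lie in one of its orbits, so it is enough to consider one of them. Take a hyperbolic pair $e,f$ lying in $W_j$ and an earlier factor. Then
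\[e^\perp\cap V_j=(e^\perp\cap V_{j-1})+(e^\perp\cap W_j),\]
and the claim follows by induction. Taking $j=t$ gives $R_e,R_f\le H_t$. \eop

Suppose that $\Delta$ acts on $V$ through a homomorphism to $I(V)$, and let $\cF$ be a finite subset of $\Delta$. We call a factor $W$ {\em $\cF$-flat\/} if
\begin{itemize}
\item each $\lambda\in\cF\cap K_0$ fixes $W$ pointwise, and
\item each $\lambda\in\cF\setminus K_0$ sends $W$ to a factor perpendicular to $W$.
\end{itemize}
We always enlarge $\cF$ so that $1\in\cF=\cF^{-1}$.

For a finite set $\Omega$, let $GL(\Omega)$ and $SL(\Omega)$ be the general and special linear groups over $\F_q$ with basis $\Omega$. Let $V_\Omega$ be the orthogonal sum of hyperbolic planes $\langle e_\omega,f_\omega\rangle$, $\omega\in\Omega$, with the same kind of form as $V$. Then $GL(\Omega)$ acts by isometries on $V_\Omega$, naturally on the vectors $e_\omega$ and dually on the vectors $f_\omega$. For $|\Omega|\ge3$ the group $SL(\Omega)$ is perfect, so it lies in $\Cl(V_\Omega)$. When $q=1$ we read $GL(\Omega)$, $SL(\Omega)$ and $V_\Omega$ as ${\rm Sym}\,\Omega$, ${\rm Alt}\,\Omega$ and $\Omega$. For $B\subseteq\Omega$, the elements of $GL(B)\le GL(\Omega)$ are said to be {\em supported on\/} $B$.

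\part{Automorphism groups}\label{autgps}

\section{Realising the periods}

The aim of this section is the following result.

\begin{prop}\label{base}
For each finite $\cF\subset\Delta$ there is a fixed $\eta>0$ such that, for all but finitely many terms of our sequence, there is a homomorphism $\rho:\Delta\to I(V)$ of type $\rr$ with these properties:
\begin{itemize}
\item[\rm(a)] $V$ is spanned by the translates of an $\cF$-flat factor of dimension at least $\eta n$;
\item[\rm(b)] if $q=1$ then ${\rm sgn}\circ\rho=\varepsilon$, while if $q>1$ then $\rho(\Delta)$ lies in $\Cl(V)$ and acts trivially on a non-zero factor.
\end{itemize}
\end{prop}

\subsection{Building blocks}

The sets in the next lemma come from Macbeath's device of reducing homology modulo a prime.

\begin{lemma}\label{blocks}
For each finite $\cF'\subset\Delta$ there are finite transitive $\Delta/K_0$-sets $\Omega_1$ and $\Omega_2$, of coprime sizes, such that
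\begin{itemize}
\item[\rm(a)] the stabilisers in $\Delta$ of points of $\Omega_1$ lie in $K$;
\item[\rm(b)] for open $i$, all cycles of $z_i$ on either set have odd length greater than $1$;
\item[\rm(c)] in each of the two sets one can select a point in each cycle of $z_i$ for each open $i$, and $k+2$ further points, so that these points are distinct and form an $\cF'$-flat subset.
\end{itemize}
\end{lemma}

\pf Take distinct large primes $p$ and $p'$, and let $\Omega_1=\Delta/K_0K^p$. By the Schur--Zassenhaus Theorem, $\Delta/K_0K^{p'}$ splits over $A/A^{p'}$. Let $\Omega_2$ be the set of cosets of a complement. It is an affine space over $\F_{p'}$, on which $\Delta$ acts affinely and $K$ acts by translations. The two sizes are coprime, and (a) holds. For open $i$, the cycle lengths of $z_i$ are $w_ip$, $p'$ or $w_ip'$, giving (b).

Call a point {\em bad\/} if it is fixed by some $\lambda\in\cF'\setminus K_0$. For large $p$ there are no bad points in $\Omega_1$. Now consider $\Omega_2$, with $p'$ large. If $\lambda K_0$ has infinite order, then a power of $\lambda$ is a non-trivial translation, so $\lambda$ has no fixed points. If it has finite order then $\lambda\notin K$, so its linear part is non-trivial, and it fixes at most a proportion $1/p'$ of the points. Moreover, for open $i$ each cycle of $z_i$ contains an affine line in the direction of $z_i^{w_i}$, and by Lemma~\ref{central} such an element $\lambda$ fixes at most one point of this line.

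Thus each set from which we must select a point contains arbitrarily many good points, if $p$ and $p'$ are large enough. Form a graph whose vertices are the pairs consisting of a selection to be made and a good point available for it. Join two vertices if an element of $\cF'$ sends one point to the other. The degrees are at most $(2k+2)|\cF'|$, so (c) follows from result (C) of Section~\ref{method}. \eop

We fix a large finite set $\cF'$, to be specified below, and call copies of $\Omega_1$ and $\Omega_2$ {\em blocks}. If $q=1$, write $V$ as a disjoint union $\Omega$ of blocks, using fewer than $|\Omega_1|$ copies of $\Omega_2$. If $q>1$, write
\[V=V_\Omega\perp U,\]
where $\Omega$ is the union of an even number of copies of $\Omega_1$, and $U$ is a non-zero factor of bounded dimension. In either case the number of copies of $\Omega_1$ is at least a fixed positive multiple of $n$. Let $\rho_0:\Delta\to GL(\Omega)$ be the permutation representation. It is injective on finite subgroups by Lemma~\ref{blocks}(a), and its image lies in $SL(\Omega)$ if $q>1$.

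We form subsets $B_0,\ldots,B_k$ of $\Omega$ from the selected points. Of the $k+2$ further points in each block, put two in $B_0$ and one in each other $B_i$. For open $i$, also put $b$ and $z_ib$ in $B_i$, for the selected point $b$ of each cycle of $z_i$. By taking $\cF'$ large enough we can ensure the following, for all $\lambda$ in any finite set chosen before the blocks:
\begin{itemize}
\item[$(*)$] If $\lambda\in K_0$ then $\lambda$ fixes each $B_i$ pointwise. If $\lambda B_j$ meets $B_i$ then $i=j$, and either $\lambda\in K_0$, or $i$ is open and $\lambda\in z_i^{\pm1}K_0$.
\end{itemize}
Each use of $(*)$ below involves finitely many elements, depending only on $\cF$ and the choices made in Section~\ref{surface}. These uses determine $\cF'$.

\subsection{Bending along the arcs}

Let $\tilde Y_i$ be a component of the inverse image of $Y_i$ in $\hyp$, running out to $\xi_i$. Its stabiliser in $K_0$ is finitely generated. Up to multiplication on either side by these stabilisers, only finitely many $\lambda\in\Delta$ have $\lambda\tilde Y_j\cap\tilde Y_i\ne\emptyset$. Hence $(*)$ and Lemma~\ref{tether} give:
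\begin{itemize}
\item[$(**)$] The stabiliser of $\tilde Y_i$ in $K_0$ fixes $B_i$ pointwise. If $\lambda\tilde Y_j$ meets $\tilde Y_i$, then either $i=j$ and $\lambda$ is in this stabiliser, or $\lambda B_j\cap B_i=\emptyset$.
\end{itemize}
Choose lifts $\tilde a_{ij}\subset\tilde Y_i$ of the arcs $a_{ij}$, and take any elements $\sigma_{i1},\sigma_{i2}\in SL(B_i)$. By $(**)$, the function $g(\lambda\tilde a_{ij})=\rho_0(\lambda)\sigma_{ij}\rho_0(\lambda)^{-1}$ satisfies (\ref{bend}). Let $\rho:\Delta\to GL(\Omega)$ be obtained by bending $\rho_0$.

\begin{lemma}\label{span}
For this action $\rho$, the factor $V_{B_0}$ is $\cF^3$-flat. If $B\subseteq B_0$ meets every block, then the translates of $V_B$ span $V_\Omega$.
\end{lemma}

\pf For each $\lambda\in\cF^3$, fix a path from $o$ to $\lambda o$. If it crosses $l=\delta\tilde a_{ij}$, then $g(l)$ is supported on $\delta B_i$, which is disjoint from $\lambda B_0$ by $(*)$. Thus $\rho(\lambda)$ agrees with $\rho_0(\lambda)$ on $V_{B_0}$, and flatness follows from $(*)$.

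The components of the orbifold $(\hyp\times\Omega)/\Delta$, formed using $\rho_0$, correspond to the blocks. By $(**)$, the sets $\tilde Y_i\times\{b'\}$ with $b'\in B_i$ project to disjoint embedded copies of the surfaces $Y_i$. Removing the two arcs from each copy therefore leaves each component connected. Given $\omega\in\Omega$, take $b\in B$ in the same block, and join the images of $(o,\omega)$ and $(o,b)$ by a generic path avoiding these arcs. It lifts to a path from $(o,\omega)$ to $(\lambda o,\omega)$, where $\lambda b=\omega$. Each line $\delta\tilde a_{ij}$ which it crosses has $\omega\notin\delta B_i$. Hence $c(o,\lambda o)$ fixes $V_{\{\omega\}}$ pointwise, and $\rho(\lambda)V_{\{b\}}=V_{\{\omega\}}$. \eop

\subsection{The orders of the rotations}

We now choose the elements $\sigma_{ij}$ so that $\rho(z_i)$ has order $r_i$. Fix $i$, write $z=z_i$ and $\sigma=[\sigma_{i1},\sigma_{i2}]$, and omit the symbol $\rho_0$. Move the base point to a point $y$ high in the cusp, just before the strip of $\tilde Y_i$. The only lines there are the $P_i$-translates of the four ends in this strip, so the cusps can be treated independently. If $P_i$ is cyclic then
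\[\rho_y(z)=\sigma z.\]
If $P_i$ is dihedral, write $z=st$, where $s$ and $t$ are the reflections in the sides of the fundamental strip containing the four ends. Then
\[\rho_y(s)=\sigma s\sigma^{-1},\qquad\rho_y(t)=t.\]
By result (B), we can take $\sigma$ to be any element of $SL(B_i)$ which fixes a point of $B_i$. Our choices will always fix one of the further points placed in $B_i$.

Call an orbit of $P_i$ on $\Omega$ {\em folded\/} if a reflection in $P_i$ has a fixed point in it. A folded orbit is a single cycle of $z$, and lies in a copy of $\Omega_2$. Thus there are boundedly many folded orbits, and none if $q>1$. Let $\Omega^+$ consist of one cycle of $z$ from each unfolded orbit. In the dihedral case, $s$ and $t$ send $\Omega^+$ to a disjoint set, which makes up the rest of these orbits. So if $\sigma$ is supported on $\Omega^+$, then the order of $\rho_y(z)$ on the unfolded orbits is that of $\sigma z$ on $\Omega^+$, while $\rho_y(z)=z$ on the folded orbits.

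\medskip

\noindent{\bf Case 1} Let $i$ be closed. Then $z^{w_i}$ acts trivially on $\Omega$. The points of $B_i$ in copies of $\Omega_1$ lie in distinct unfolded orbits, in cycles of length $w_i$, and we choose $\Omega^+$ to contain them. Since $d=o(n)$, we can take $\sigma=u\oplus u^{-1}$, supported on at most $2d$ of these points, where $u$ has order $r_i/w_i$. Then $\sigma z$ has order $r_i$.

\medskip

\noindent{\bf Case 2} Let $i$ be open, and let $\ell$ be the largest prime factor of $r_i$, so $\ell\to\infty$. Let $h$ be a fixed bound for the cycle lengths of $z$.

If $q=1$ put $D=\ell$, so $10h^2\le D\le d$. If $q>1$, the irreducible factors of $x^\ell-1$ over $\F_q$ have degree at most $d$: their degree is $1$ or the order of $q$ mod~$\ell$. Hence $x^\ell-1$ has a divisor of degree between $10h^2$ and $10h^2+d$. Let $f$ be the monic least common multiple of this divisor and its reciprocal, and put $D=\deg f$. Multiplication by $x$ on $\F_q[x]/(f)$ then has order dividing $\ell$, and determinant $1$. In both cases $10h^2\le D=o(n)$.

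Divide each cycle in $\Omega^+$, with selected point $b$, into a {\em short chain\/} $(b)$ and a {\em long chain\/} $(zb,z^2b,\ldots,z^{-1}b)$. The first point of each chain is in $B_i$. Suppose that $Z\in GL(\Omega^+)$ sends each point of a chain, other than the last, to the next point, and sends the last points into the span of the first points. Then $Zz^{-1}$ is supported on the first points, and is a candidate for $\sigma$. We construct such an element $Z$ as a direct sum.

Let $J$ be the number of cycles in $\Omega^+$; it is at least a fixed positive multiple of $n$. Collect the long chains greedily into batches of total length at most $D-h$. Every batch but the last has length greater than $D-2h$, so it contains at least $8h$ chains. Add short chains to bring each batch up to length exactly $D$. Each batch receives at least $h$ of them, and at most $J/4+D$ are used altogether.

If $q=1$, let $Z$ join the chains of each batch into one $\ell$-cycle. If $q>1$, all the long chains have the same length $m<h$. Suppose that a batch has $a$ long chains and $a'=D-am\ge m$ short ones. For $1\le j\le a+1$, let $u_j$ be the quotient when $f$ is divided by $x^{(a+1-j)m}$. Identify the short chains with $1,x,\ldots,x^{a'-1}$, and the long chains with
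\[(u_j,\ xu_j,\ \ldots,\ x^{m-1}u_j)\qquad(1\le j\le a).\]
These polynomials are monic of degrees $0,1,\ldots,D-1$, so they form a basis of $\F_q[x]/(f)$. Both $x^{a'}-u_1$ and $x^mu_j-u_{j+1}$ have degree less than $a'$, and $u_{a+1}=f$. Thus multiplication by $x$ has the form required of $Z$, and we use it on this batch.

On at most $2d$ further short chains let $Z=u\oplus u^{-1}$, where $u$ has order $r_i$. Let $Z$ fix the remaining short chains, of which there are at least $J/2$. Then $Z$ has order $r_i$. Put $\sigma=Zz^{-1}$ on $\Omega^+$. If $q>1$, then $Z$ and $z$ have determinant $1$, so $\sigma\in SL(B_i)$ as required. If $q=1$ they are even permutations, and we have finished provided $P_i$ is cyclic.

Finally let $q=1$, with $P_i$ dihedral. Consider the graph on $\Omega$ whose edges are the transpositions of $\rho_y(s)$ and of $t$. A folded orbit is a path with an odd number $m'\le h$ of vertices, and its selected point $b$ is not fixed by $s$, by $(*)$. Take $j=(\ell-m')/2$ of the remaining short chains $(b_1),\ldots,(b_j)$. Each of these points is joined to its image under $t$ by a double edge. Multiplying $\sigma$ on the left by the cycle $(b,b_1,\ldots,b_j)$ replaces the edge from $sb$ to $b$ with the path
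\[sb,\ b_1,\ tb_1,\ \ldots,\ b_j,\ tb_j,\ b.\]
The orbit becomes a path with $\ell$ vertices, on which $\rho_y(z)$ is an $\ell$-cycle. There are enough short chains to treat all the folded orbits in this way.

If $\sigma$ is now odd, consider any batch. Together with its image under $t$, it forms a circuit of length $2\ell$, and each of the two cycles of $\rho_y(z)$ in this circuit contains a point of $B_i$. Multiply $\sigma$ on the left by the transposition of two such points, one from each cycle. This reverses a segment of the circuit, so it is still a single circuit of length $2\ell$. Now $\sigma$ is even, and $\rho_y(z)$ has order $r_i$.

\medskip

By Lemma~\ref{bending}, $\rho$ is also injective on finite subgroups, so it has type $\rr$.

\subsection{Proof of Proposition~\ref{base}}

First let $q=1$. We have obtained everything except the sign. Write $n=n_1+2n_2$, with $n_2$ odd and $n_1,n_2\ge n/4$. The above construction applies in degrees $n_1$ and $n_2$, giving actions $\rho_1$ and $\rho_2$ on sets $V_1$ and $V_2$, with flat subsets $W_1$ and $W_2$. The character $\zeta=\varepsilon\cdot({\rm sgn}\circ\rho_1)$ factors through $\Delta(\rr)$. It is trivial on $K_0$, because $w_i\equiv r_i$ mod~$2$ for closed $i$. Let $\Delta$ act on
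\[V=V_1\sqcup(V_2\times\{\pm1\}),\]
using $\zeta$ on the last coordinate. This action has type $\rr$, and its sign is $\varepsilon$ since $n_2$ is odd. The subset $W_1\sqcup(W_2\times\{\pm1\})$ satisfies (a).

Now let $q>1$, and let $\Delta$ act trivially on $U$, so that (b) holds. We must bring $U$ into the span of a flat factor. Choose $B\subset B_0$ consisting of $\dim U$ points in distinct blocks. The sesquilinear form on $U$ can be written as $\beta(u,u')\pm\overline{\beta(u',u)}$ with $\beta$ sesquilinear, the sign being negative in the symplectic case. Since $V_B$ is hyperbolic of dimension $2\dim U$, there are therefore linear maps $e,f:U\to V_B$, with totally singular images, such that
\[(u,u')=(eu,fu')+(fu,eu')\qquad(u,u'\in U).\]
Let $R\subset\cF$ represent the non-identity cosets of $K_0$ which meet $\cF$. With $\Delta$ acting through $\rho$, define
\[\iota u=u+eu-\sum_{\delta\in R}\delta fu.\]
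Recall that $V_{B_0}$ is $\cF^3$-flat. The summands of $\iota u$ thus lie in mutually perpendicular factors, so $\iota$ is an isometric embedding, and $\cF\cap K_0$ fixes $\iota U$ pointwise. For $\lambda\in\cF\setminus K_0$, exactly one $\delta\in R$ has $\lambda\delta\in K_0$, and exactly one has $\delta^{-1}\lambda\in K_0$. Hence
\[(\iota u,\lambda\iota u')=(u,u')-(eu,fu')-(fu,eu')=0.\]
The $\cF$-translates of $V_{B_0\setminus B}$ are perpendicular to $\iota U$, so the factor $W=\iota U\perp V_{B_0\setminus B}$ is $\cF$-flat. As $B_0\setminus B$ meets every block, $\dim W$ is at least a fixed positive multiple of $n$. By Lemma~\ref{span} the span of the translates of $W$ contains $V_\Omega$, and hence it also contains $U$. \eop

\section{Realising the groups}\label{groups}

We now prove Theorem~\ref{lattice}, by bending along $c_1$ and $c_2$.

\subsection{Choosing a flat factor}

Let $L\le K_0$ be generated by the element $\mu_0$ of Lemma~\ref{mu}, together with two elements which $\psi$ sends to generators of $F_2$. Let $\mathcal A$ be a transversal for $\Delta$ in $\hat\Delta$, containing $1$. Let $L^+\le K_0$ be generated by the groups $\alpha L\alpha^{-1}$ for $\alpha\in\mathcal A$, and fix a finite generating set for it.

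For $j=1,2$ choose a lift $\tilde c_j$ of $c_j$. Its stabiliser in $\Delta$ is a cyclic subgroup $\langle\gamma_j\rangle$ of $K_0$. Fix paths from $o$ to $\mu o$ for each generator $\mu$ of $L^+$, and from $o$ to a point next to each $\tilde c_j$. There is a finite set $\mathcal D\subset\Delta$, containing $1$, such that
\begin{itemize}
\item each line crossed by one of these paths is $\delta\tilde c_j$ for some $j$ and some $\delta\in\mathcal D$;
\item each line crossing $\tilde c_j$ is a $\langle\gamma_j\rangle$-translate of $\delta\tilde c_{j'}$ for some $j'$ and some $\delta\in\mathcal D\setminus K_0$.
\end{itemize}
(In the second statement $\delta\notin K_0$ because $c_1$ and $c_2$ are simple and disjoint.) Let $\cF_0$ consist of the elements $\delta^{-1}\mu^{\pm1}\delta'$, where $\delta,\delta'\in\mathcal D$ and $\mu$ is $1$, $\gamma_1$, $\gamma_2$ or a generator of $L^+$.

We next choose generators $\lambda_0=1,\lambda_1,\ldots,\lambda_t$ of $\Delta$ such that $\lambda_a\lambda_b^{-1}\notin\cF_0K_0$ for $a\ne b$. To do this, let $x_0=x_1=1$, let $x_2,\ldots,x_t$ generate $\Delta$, take $u\in K\setminus K_0$, and put $\lambda_a=u^{ma}x_a$. Writing $x=x_ax_b^{-1}$, we have
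\[\lambda_a\lambda_b^{-1}\equiv(u^a\cdot xu^{-b}x^{-1})^mx\pmod{K_0}.\]
The element in brackets is non-trivial in $A$, since $a$ and $b$ are distinct non-negative integers and $x$ acts on $A$ with finite order. So any large $m$ will do.

Apply Proposition~\ref{base} with $\cF=\bigcup_{a,b}\lambda_a^{-1}\cF_0\lambda_b$. We now denote the resulting homomorphism by $\rho_0$, and its flat factor by $W_0$. Translates of factors will always refer to $\rho_0$. By the choice of the elements $\lambda_a$,
\[W=\lambda_0W_0\perp\cdots\perp\lambda_tW_0\]
is an $\cF_0$-flat factor. Put $H=\Cl(W)$. For each $\lambda\in\Delta$, the factors $\lambda W$ and $\lambda\lambda_aW$ share the factor $\lambda\lambda_aW_0$. Since the elements $\lambda_a$ generate $\Delta$, Lemma~\ref{overlap} gives
\begin{equation}\label{gen}
\langle H,\rho_0(\Delta)\rangle\ge\Cl(V).
\end{equation}

\subsection{Bending along the closed curves}

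Let $\phi:F_2\to H$ be an epimorphism, sending the free generators to $h_1$ and $h_2$. Put $g(\lambda\tilde c_j)=\rho_0(\lambda)h_j\rho_0(\lambda)^{-1}$. This is well defined because $\gamma_j$ fixes $W$ pointwise. If $l$ crosses $\tilde c_j$ then $g(l)\in\Cl(W')$ for a factor $W'$ perpendicular to $W$, so (\ref{bend}) holds. Let $\rho$ be obtained by bending $\rho_0$.

Two elements of $\mathcal D$ agree on $W$ if they lie in the same coset of $K_0$, and otherwise they send $W$ to perpendicular factors. For $x=\delta K_0$ with $\delta\in\mathcal D$, we may therefore write ${}^xh=\rho_0(\delta)h\rho_0(\delta)^{-1}$ for $h\in H$. The groups ${}^xH$ commute with each other. They also commute with $\rho_0(L^+)$, which fixes each $\delta W$ pointwise. We have
\begin{equation}\label{product}
\rho(\mu)=\Bigl(\prod_{x\in\mathcal DK_0/K_0}{}^x\phi(\psi_x(\mu))\Bigr)\rho_0(\mu)\qquad(\mu\in L^+).
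\end{equation}
Indeed, for the generators of $L^+$ this follows by collecting the terms of $c(o,\mu o)$, and both sides are homomorphisms.

Let $L_1$ be the normal closure of $\mu_0$ in $L$, and let
\[L_0=\{\mu\in L\mid\rho_0(\alpha\mu\alpha^{-1})=1\hbox{ for all }\alpha\in\mathcal A\},\qquad L_2=L_0\cap L_1.\]
These normal subgroups of $L$ do not depend on $\phi$. If $1\ne\alpha\in\mathcal A$ then $\alpha^{-1}x\ne1$ for all $x\in\Delta/K_0$. Lemma~\ref{mu} and (\ref{product}) therefore give
\begin{equation}\label{isolate}
\rho(\mu)=\phi\psi(\mu),\qquad\rho(\alpha\mu\alpha^{-1})=1\qquad(\mu\in L_2,\ 1\ne\alpha\in\mathcal A).
\end{equation}

We now choose $\phi$. Let $\bar H$ be the simple group $H/Z(H)$. Since $\dim W\ge\eta n$, we have $|\bar H|^{1/2}\ge|I(V)|^{\eta'}$ for some fixed $\eta'>0$. By result (A), there are at least
\[\frac{|\bar H|^2}{2|{\rm Aut}\,\bar H|}\ge2|\bar H|^{1/2}\]
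normal subgroups of $F_2$ which have quotient $\bar H$ and do not contain $\psi(\mu_0)$. Any $j$ of them intersect in a subgroup of index $|\bar H|^j$, so the number containing $\psi(L_0)$ is at most
\[\log_2|L:L_0|\le|\mathcal A|\log_2|I(V)|\le|\bar H|^{1/2}.\]
At least $|G|^{\eta'}$ remain. For each of them, lift the corresponding epimorphism $F_2\to\bar H$ to $\phi:F_2\to H$. As $H$ is quasisimple, $\phi\psi$ maps both $L_0$ and $L_1$ onto $H$. Since $L_2\ge[L_0,L_1]$, it also maps $L_2$ onto $H$. Hence $\rho(L_2)=H$ by (\ref{isolate}).

\begin{lemma}\label{onto}
For these choices of $\phi$ we have $\rho(\Delta)\ge\Cl(V)$.
\end{lemma}

\pf If $y$ is a point next to $\tilde c_j$, then $c(o,y)$ normalises $H$. To see this, reach $y$ by following the chosen path, and then moving along and possibly across $\tilde c_j$: each element $g(l)$ encountered lies in $H$ or centralises it. For any $\lambda\in\Delta$ we have $c(o,\lambda y)=\rho(\lambda)c(o,y)\rho_0(\lambda)^{-1}$, so
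\[c(o,\lambda y)\,g(\lambda\tilde c_j)\,c(o,\lambda y)^{-1}\in\rho(\lambda)H\rho(\lambda)^{-1}\le\rho(\Delta).\]
Thus whenever a moving point $y'$ crosses a line, $c(o,y')$ is multiplied on the left by an element of $\rho(\Delta)$. It follows that $c(o,y')\in\rho(\Delta)$ for all $y'$. Hence $\rho(\Delta)$ contains $\rho_0(\Delta)$ as well as $H$, and (\ref{gen}) applies. \eop

Since $\rho\equiv\rho_0$ modulo $\Cl(V)$, Lemma~\ref{onto} and Proposition~\ref{base}(b) show that $\rho$ induces an epimorphism $\theta:\Delta\to G$, which has sign $\varepsilon$ if $q=1$. By Lemma~\ref{bending}, $\rho$ is conjugate to $\rho_0$ on each finite subgroup and on each $P_i$. When $q>1$ there are no non-identity scalars in $\rho_0(\Delta)$, by Proposition~\ref{base}(b). So in all cases $\theta$ has type $\rr$.

If $1\ne\alpha\in\mathcal A$ then $\ker\theta$ contains $\alpha L_2\alpha^{-1}$ by (\ref{isolate}), but it does not contain $L_2$. Hence no element of $\hat\Delta\setminus\Delta$ normalises $\ker\theta$.

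Finally, $\ker\theta$ determines the kernel of our map $L\to F_2\to\bar H$, since this kernel is the centraliser in $L$ of $L_2/(L_2\cap\ker\theta)$. We have therefore found at least $|G|^{\eta'}$ epimorphisms with distinct kernels and all the required properties. This contradicts the choice of the sequence in Section~\ref{surface}, and completes the proof of Theorem~\ref{lattice}. \eop

\section{Realising the maps}\label{maps}

\noindent{\sl Proof of Theorems~\ref{main} and~\ref{mainsym}.} Take $\Delta=N(T)$. Its cusps correspond to the orbits of $\langle R_0,R_1\rangle$ and of $\langle R_1,R_2\rangle$ on the cosets of $N(T)$, and so to the orbits on faces and on vertices of a map in class $T$. Each $z_i^{\pm1}$ is conjugate in $\Gamma$ to $(R_0R_1)^{b_i}$ or $(R_1R_2)^{b_i}$, where $b_i$ is the cycle length of $R_0R_1$ or $R_1R_2$ on that orbit. The coset actions are listed in~\cite{Jon16}, and the numbers $b_i$ obtained from them are the entries of Table~\ref{mult}. For example, in class $4$ the generators $R_0,R_1,R_2$ act as $(12)(34)$, $(14)$, $(14)(23)$. Then $R_0R_1$ is a $4$-cycle, while $R_1R_2$ has order $1$ on $\{1,4\}$ and order $2$ on $\{2,3\}$.

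The kernel of an epimorphism $\Delta\to G$ thus gives a map with valencies $b_ir_i$, with no boundary or free edges, precisely when the epimorphism has type $\rr$. Counting vertices, edges and faces gives
\[\chi(\rr)=\frac{|\Gamma:N(T)|}{4}\Bigl(\frac1{f_1}+\frac1{f_2}+\frac1{v_1}+\frac1{v_2}-1\Bigr),\]
so $\tau$ is hyperbolic if and only if its list $\rr$ of periods is.

Let $M=\ker\theta$ be given by Theorem~\ref{lattice}. Every subgroup of $\Gamma$ properly containing $N(T)$ contains one in which $N(T)$ has index $2$, and is therefore normal (see the ordering of the classes in~\cite{Jon16}). Hence $N_\Gamma(M)=N(T)$, and the map is in class $T$ with automorphism group $G$. At most four such kernels are conjugate in $\Gamma$. As there are only $14$ groups $N(T)$, a single constant $C$ serves for them all, and Theorem~\ref{main}(a) follows.

For part (b), we have just seen that $\tau$ must be admissible. A finite group acting faithfully on a closed surface of non-negative Euler characteristic has no non-abelian composition factor other than $A_5$, so $\tau$ is hyperbolic. Each period $r$ is the order of an element of $G$. If $q=1$ this gives $d_1(r)\le n$. If $q>1$ then $G$ is a quotient of a subgroup of $GL_{2n}(q)$, giving $d_q(r)\le2n$.

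For Theorem~\ref{mainsym}, suppose first that $T\ne2^P{\rm ex}$, $5$ or $5^*$. Then $N(T)$ has orientation-reversing elements, and we take $\varepsilon$ to be the orientation character. As $M\le\ker\varepsilon$, the map is orientable. In the other three classes all maps are orientable, and $\Delta(\rr)$ is the triangle group $(2,r_1,r_2)$ or $(r_1,r_2,r_3)$. A triangle group has a subgroup of index $2$ if and only if at least two of its three parameters are even. This condition is necessary for it to map onto $S_n$, and by Theorem~\ref{lattice} it is sufficient in the stated range. \eop

\noindent{\sl Proof of Corollaries~\ref{NEC} and~\ref{triangle}.} Given an NEC group $\Lambda$, remove a non-singular point from the orbifold $\hyp/\Lambda$. The result is uniformised by a group $\Delta$ with one cusp, and $\Lambda\cong\Delta(1)$. Each finite subgroup of $\Lambda$ is the image of one of $\Delta$, so an epimorphism of type $(1)$ induces one from $\Lambda$ with torsion-free kernel. For Corollary~\ref{triangle}, let $\hyp/\Delta$ be a sphere with three punctures, and take $\rr=(a,b,c)$. \eop

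\noindent{\bf Remark} Bujalance, Cirre, Conder and Costa~\cite{BCCC} asked whether every NEC group containing orientation-reversing elements has a torsion-free normal subgroup of finite index which also contains such elements. They proved this except for certain signatures of genus $0$; see also~\cite{JMS} for the extended triangle groups. The answer is always yes. The kernels in Corollary~\ref{NEC} have this property, because a non-abelian simple group has no subgroup of index $2$.

\medskip

\noindent{\bf Problem} Find an explicit value for the constant $C$ in Theorem~\ref{main}. Can the lengths of the Petrie polygons be prescribed as well?

\end{document}
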